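\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Undecidability of the low complexity domino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B51, 52C23, 03D35, 68R15}

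\begin{abstract}
Suppose that at most $|D|$ patterns are allowed on a finite window $D\subset\Z^2$. Kari and Moutot proved that, for convex $D$, one can decide whether some coloring of $\Z^2$ uses only allowed patterns. Bhattacharya's theorem gives the same conclusion for the patterns that describe tilings by one tile. The case of a general window was left open. Using the Sudoku puzzles of Greenfeld and Tao, we show that it is undecidable, and that there are aperiodic subshifts of finite type of this kind. This holds with two colors, and even if $D$ is a row-convex polyomino. We also locate the threshold up to a constant factor. The problem is undecidable with at most $C\sqrt{|D|}$ patterns, for an absolute constant $C$, whereas fewer than $2\sqrt{|D|}$ patterns force periodicity for every window. The constant $2$ in the last statement is optimal.
\end{abstract}

\maketitle
\tableofcontents

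\section{Introduction}

A theorem of Morse and Hedlund \cite{MH} says that a two-sided sequence with at most $n$ distinct subwords of length $n$ is periodic. In 1997 Nivat \cite{Niv} conjectured a planar analogue: a coloring of $\Z^2$ with at most $nm$ distinct $n\times m$ blocks has a non-zero period. Cyr and Kra \cite{CK} proved this with $nm/2$ in place of $nm$, and Kari and Szabados \cite{KS} found an algebraic approach to the conjecture which applies to windows of any shape.

These questions have an algorithmic side. The \emph{domino problem} of Wang \cite{Wan} asks whether the plane can be colored using only patterns from a given finite list. Berger \cite{Ber} proved that it is undecidable. If short lists force periodicity, however, then the problem becomes decidable for short lists. This paper determines, up to a constant factor, how short the list has to be when the window is arbitrary.

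\subsection{Low complexity subshifts}

A \emph{configuration} is a function $c$ from $\Z^2$ to a finite set of colors. It is \emph{periodic} if it is invariant under some non-zero translation, and \emph{doubly periodic} if it is invariant under two independent translations. A \emph{window} is a finite non-empty set $D\subset\Z^2$. The \emph{pattern} of $c$ at $x\in\Z^2$ is the function $d\mapsto c(x+d)$ on $D$, and $P_c(D)$ denotes the number of distinct patterns of $c$.

A finite set $\cP$ of patterns on $D$ defines the \emph{subshift of finite type} $X_\cP$, which consists of the configurations all of whose patterns belong to $\cP$. We say that $\cP$ has \emph{low complexity} if $|\cP|\leq|D|$. The \emph{low complexity domino problem} is to decide, given such a pair $(D,\cP)$, whether $X_\cP$ is non-empty.

\begin{example}[Tilings by one tile]\label{ex:tile}
Let $\cP$ consist of the $|D|$ patterns $D\to\{0,1\}$ which take the value $1$ exactly once. Then $\cP$ has low complexity, and $X_\cP$ is the set of indicator functions of the sets along which $-D$ tiles $\Z^2$ by translations.
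\end{example}

A subshift is \emph{aperiodic} if it is non-empty and contains no periodic configuration. We recall two standard facts \cite{Wan,Rob}. First, if $X_\cP$ contains a periodic configuration, then it contains a doubly periodic one. Second, the domino problem is decidable on any class of pairs $(D,\cP)$ for which $X_\cP$ is never aperiodic: one searches in parallel for a doubly periodic configuration and for a square that cannot be colored.

\subsection{The shape of the window}

Aperiodicity has been ruled out in two cases of low complexity. Bhattacharya \cite{Bha} did so for Example \ref{ex:tile}, with no restriction on $D$; see also \cite{GT21}. Kari and Moutot \cite{KM} did so for all low complexity sets $\cP$, provided that $D$ is a rectangle or, more generally, convex. They also showed that for rectangles the domino problem is undecidable as soon as $(1+\varepsilon)|D|$ patterns are allowed. It is natural to look for a common generalization of the two positive results.

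\begin{question}[Kari, Kari--Moutot \cite{Kar,KM}]\label{q:main}
Let $D\subset\Z^2$ be an arbitrary window and let $|\cP|\leq|D|$. If $X_\cP$ is non-empty, must it contain a periodic configuration? Is the low complexity domino problem decidable?
\end{question}

For non-convex windows, a single configuration of low complexity need not be periodic \cite{Cas,ST}. One takes $D$ inside a sublattice, and fills different cosets with stripes in different directions.

\begin{example}[Interleaved stripes]\label{ex:stripes}
Put $c(x_1,x_2)=1$ if $x_1$ is even and $x_2\geq0$, or if $x_1$ is odd and $x_1>0$. Put $c(x_1,x_2)=0$ otherwise. This configuration is not periodic. Let
$$D=\{0,2,\dots,2n-2\}\times\{0,1,\dots,n-1\}.$$
The patterns of $c$ are the two constant patterns, $n-1$ horizontal steps and $n-1$ vertical steps. Thus $P_c(D)=2n=2\sqrt{|D|}$.
\end{example}

Such examples do not answer Question \ref{q:main}. The window never compares different cosets, so the same patterns also allow periodic configurations. Nor can an answer come from the recent three-dimensional results on tilings by one tile \cite{OAI,DL}, since their planar analogues are false by Bhattacharya's theorem.

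\subsection{Results}

We answer both parts of Question \ref{q:main} in the negative. In fact far fewer than $|D|$ patterns suffice.

\begin{theorem}[Undecidability at square root complexity]\label{thm:main}
There is an absolute constant $C$ for which no algorithm decides whether $X_\cP$ is non-empty, given a window $D\subset\Z^2$ and a set $\cP\subset\{0,1\}^D$ with
$$|\cP|\leq\min\bigl(|D|,\,C\sqrt{|D|}\bigr).$$
\end{theorem}

The windows in our proof of this theorem are disconnected, but this is not the source of the undecidability. Call $D$ a \emph{histogram} if
$$D=\{(x_1,x_2)\in\Z^2:\ 0\leq x_2<h,\ 0\leq x_1<w(x_2)\}$$
for some positive integers $h,w(0),\dots,w(h-1)$. A histogram is a simply connected polyomino, each of whose rows is an interval.

\begin{theorem}[Undecidability for row-convex polyominoes]\label{thm:poly}
Let $\varepsilon>0$. No algorithm decides whether $X_\cP$ is non-empty, given a histogram $D$ and a set $\cP\subset\{0,1\}^D$ with $|\cP|\leq|D|^{2/3+\varepsilon}$.
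\end{theorem}

In particular, convexity cannot be weakened to convexity of the rows in the theorem of Kari and Moutot. The second standard fact above now gives:

\begin{corollary}[Aperiodic subshifts of low complexity]\label{cor:aperiodic}
Each of the two classes of pairs $(D,\cP)$ in Theorems \ref{thm:main} and \ref{thm:poly} contains a pair for which $X_\cP$ is aperiodic.
\end{corollary}

Our last result shows that the square root in Theorem \ref{thm:main} cannot be improved. It is an analogue of the Morse--Hedlund theorem for planar windows of arbitrary shape.

\begin{theorem}[Periodicity below the square root threshold]\label{thm:periodic}
Let $c$ be a configuration and let $D$ be any window. If $P_c(D)<2\sqrt{|D|}$, then $c$ is periodic. Consequently, the domino problem is decidable for pairs $(D,\cP)$ with $|\cP|<2\sqrt{|D|}$.
\end{theorem}

By Example \ref{ex:stripes}, the first assertion fails if equality is permitted.

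\begin{remark}
Theorems \ref{thm:main} and \ref{thm:poly} are proved by many-one reductions from the Wang tiling problem. Both problems are therefore complete among co-recursively enumerable problems.
\end{remark}

\subsection{Outline of the argument}

Kari and Szabados \cite{KS} showed that a configuration of low complexity is a sum of finitely many periodic functions. Hence any encoding must carry its information unchanged along straight lines in finitely many directions, which the usual constructions of Wang tiles do not do. The decorated $p_1\times p_2$-adic Sudoku puzzles of Greenfeld and Tao \cite{GT23}, which build on \cite{GT22} and on work of Aanderaa and Lewis \cite{AL}, are of exactly this form. A solution can be viewed as a fixed number of striped colorings of $\Z^2$, in different directions, subject to a local rule. The undecidability of these puzzles is the main external input to the paper.

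We place the striped colorings on different cosets of a sublattice, as in Example \ref{ex:stripes}. We also spread the stripes a large distance $G$ apart; dilution was used to lower complexity in \cite{KM} as well. The new ingredient is a window with two very unequal parts. The large part has about $G^2$ points, but it meets only one striped coloring at a time, and so it sees only $O(G)$ patterns. The small part compares all the colorings and enforces the Sudoku rule. Its cardinality does not depend on $G$.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:sudoku} recalls the Sudoku puzzles and converts them to a binary form.
\item Section \ref{sec:encoding} encodes a binary puzzle as a set of patterns on any window that contains three prescribed pieces.
\item Section \ref{sec:count} counts these patterns for two choices of window, proving Theorems \ref{thm:main} and \ref{thm:poly}.
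\item Section \ref{sec:periodic}, which is independent of Sections \ref{sec:sudoku}--\ref{sec:count}, proves Theorem \ref{thm:periodic}.
\end{itemize}

\subsection{Notation}

We write $[n]\coloneqq\{0,\dots,n-1\}$. Throughout,
$$N\coloneqq53^2\cdot59^2.$$
For $n\in[N]$ and $y=(y_1,y_2)\in\Z^2$ we put
$$L_ny\coloneqq ny_1+y_2.$$
The kernel of $L_n$ is generated by $(1,-n)$, and $y\mapsto(L_0y,L_1y)$ is an automorphism of $\Z^2$. Congruences between vectors are taken coordinatewise.

\section{Binary Sudoku puzzles}\label{sec:sudoku}

We use the following result in the form obtained by combining Section 2 and Theorem 3.2 of \cite{GT23}. The width $N$, which does not depend on the input, is the one chosen in Section 5 of that paper.

\begin{theorem}[Greenfeld--Tao]\label{thm:GT}
From a finite set of Wang tiles one can compute a finite set $\Sigma$, an integer $q\geq1$, and sets $\cS\subset\Sigma^{[N]}$ and $\cC\subset(\Z/q\Z)\times\Sigma$ with the following property. The tiles admit a tiling of the plane if and only if there is a function $F\colon[N]\times\Z\to\Sigma$ such that:
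\begin{itemize}
\item[(a)] for all $i,j\in\Z$, the function $n\mapsto F(n,jn+i)$ belongs to $\cS$;
\item[(b)] for each $n\in[N]$ there is a permutation $\sigma_n$ of $\Z/q\Z$ with $(\sigma_n(m\bmod q),F(n,m))\in\cC$ for all $m\in\Z$.
\end{itemize}
\end{theorem}

To obtain an absolute constant in Theorem \ref{thm:main} we need to fix the alphabet as well as the width. In exchange, we let the rule inspect several consecutive entries.

\begin{definition}[Puzzles]\label{def:puzzle}
Let $F$ be a function on $[N]\times\Z$ and let $r\geq1$. The \emph{view} of $F$ from $y\in\Z^2$ is the array
$$V_rF(y)\coloneqq\bigl(F(n,L_ny+b)\bigr)_{n\in[N],\,b\in[r]}.$$
Its \emph{$n$-th row} is the word obtained by fixing $n$. A \emph{puzzle} over a finite alphabet $\Sigma$ is a set $\cA\subset\Sigma^{[N]\times[r]}$, and a \emph{solution} is a function $F\colon[N]\times\Z\to\Sigma$ with $V_rF(y)\in\cA$ for all $y\in\Z^2$. The puzzle is \emph{binary} if $\Sigma=\{0,1\}$, $r\geq2$, and no row of an array in $\cA$ contains two consecutive zeros.
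\end{definition}

If $F$ is a solution and $z\in\Z^2$, then the \emph{translate} $(n,m)\mapsto F(n,m+L_nz)$ is also a solution.

\begin{proposition}[Undecidability of binary puzzles]\label{prop:binary}
From a finite set of Wang tiles one can compute a binary puzzle which has a solution if and only if the tiles admit a tiling of the plane.
\end{proposition}

\begin{proof}
Take the data of Theorem \ref{thm:GT}. A sequence in $\Z/q\Z$ has the form $m\mapsto\sigma(m\bmod q)$ for a permutation $\sigma$ exactly when any $q$ consecutive terms are distinct. Let $\cA_0\subset\cC^{[N]\times[q]}$ be the set of arrays $(\gamma(n,b),\phi(n,b))$ such that $n\mapsto\phi(n,0)$ belongs to $\cS$ and $b\mapsto\gamma(n,b)$ is injective for each $n$. Since $L_n(j,i)=jn+i$, the puzzle $\cA_0$ has a solution if and only if some $F$ obeys (a) and (b).

Number the elements of $\cC$ as $1,\dots,h$, and encode the element $a$ by the word
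$$w_a\coloneqq1110\,(10)^a\,110\,(10)^{h-a}$$
of length $\ell\coloneqq2h+7$. These words are distinct. A concatenation of them does not contain $00$, and it contains $111$ exactly at the beginnings of the codewords. For $\Phi\colon[N]\times\Z\to\cC$, define $\Phi^\sharp(n,\ell m+b)$, for $b\in[\ell]$, to be the letter of $w_{\Phi(n,m)}$ in position $b$. Put $r\coloneqq(q+3)\ell$. Let $\cA$ be the set of all arrays
$$V_r\Phi^\sharp(z),\qquad \Phi\colon[N]\times\Z\to\cC,\quad z\in[\ell]^2,$$
where in the case $z=0$ we only admit those $\Phi$ with $V_q\Phi(0)\in\cA_0$. Only finitely many values of $\Phi$ are involved, so $\cA$ is computable. It is a binary puzzle.

Suppose that $\Phi$ solves $\cA_0$. If $y=\ell y'+z$ with $z\in[\ell]^2$, then $V_r\Phi^\sharp(y)=V_r(\Phi')^\sharp(z)$, where $\Phi'$ is the translate of $\Phi$ by $y'$. Hence $\Phi^\sharp$ solves $\cA$.

Conversely, let $F$ solve $\cA$. Every subword of $F(n,\cdot)$ of length $r\geq3\ell$ occurs in a concatenation of codewords. Therefore consecutive occurrences of $111$ in $F(n,\cdot)$ are $\ell$ apart, and each of them begins a codeword. The view from the origin shows that these occurrences start at the positions $m\equiv-L_nz\pmod\ell$, with the same $z$ for all $n$. After translating $F$ by $-z$, we thus have $F=\Psi^\sharp$ for some $\Psi\colon[N]\times\Z\to\cC$.

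Now fix $y\in\Z^2$ and write $V_rF(\ell y)=V_r\Phi^\sharp(z)$ as in the definition of $\cA$. Rows $0$ and $1$ of this array begin with $111$. So $\ell$ divides both $L_0z$ and $L_1z$, which forces $z=0$. Decoding the first $q$ codewords of each row gives $V_q\Psi(y)=V_q\Phi(0)\in\cA_0$. Thus $\Psi$ solves $\cA_0$.
\end{proof}

\section{From Sudoku puzzles to sets of patterns}\label{sec:encoding}

In this section we fix a binary puzzle $\cA\subset\{0,1\}^{[N]\times[r]}$ and two integers $K,G>N$. The first is the period of a frame that keeps the $N$ directions apart, and the second is the spacing of the stripes.

\subsection{Tracks and sparse stripes}

\begin{definition}[Sparse sequences]
A sequence $\Z\to\{0,1\}$ is \emph{sparse} if its support is contained in one residue class modulo $G$ and meets every interval of $2G$ integers.
\end{definition}

\begin{lemma}[Basic facts about sparse sequences]\label{lem:sparse}\
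\begin{itemize}
\item[(i)] A sequence which agrees with some sparse sequence on each interval of $3G$ integers is itself sparse.
\item[(ii)] For an integer $t\geq1$, sparse sequences have at most $2^tG$ distinct restrictions to a given interval of at most $tG$ integers.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the support meets every interval of $2G$ integers. Two consecutive points of the support therefore lie in a common interval of $3G$ integers, and so they are congruent modulo $G$. For (ii), there are $G$ choices for the residue class, and each class has at most $t$ points in the interval.
\end{proof}

For $n\in[N]$ put $s_n\coloneqq(n+1,n+1)$, and call the coset $s_n+K\Z^2$ the \emph{$n$-th track}. To a tuple $f=(f_n)_{n\in[N]}$ of sparse sequences we associate the configuration
$$
c_f(x)\coloneqq
\begin{cases}
1&\text{if $x\equiv(0,0)$ or $x\equiv(1,0)\pmod K$},\\
f_n(L_ny)&\text{if $x=s_n+Ky$ with $n\in[N]$, $y\in\Z^2$},\\
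0&\text{otherwise}.
\end{cases}
$$
Off the tracks, $c_f$ does not depend on $f$. Each horizontal line meets at most one track, and the lines $x_2\equiv0\pmod K$ meet none. It follows that
\begin{equation}\label{eq:marker}
c_f(x)=c_f(x+(1,0))=1\quad\Longleftrightarrow\quad x\in K\Z^2.
\end{equation}
We also note that translating $c_f$ by a vector of $K\Z^2$ amounts to shifting each of the sequences $f_n$.

For $y\in\Z^2$ consider the array
\begin{equation}\label{eq:read}
A_f(y)\coloneqq\bigl(f_n(L_ny+Gb)\bigr)_{n\in[N],\,b\in[r]}
=\bigl(c_f(Ky+s_n+(0,KGb))\bigr)_{n\in[N],\,b\in[r]}.
\end{equation}
We say that $f$ \emph{passes at $y$} if $A_f(y)\in\cA$, or if at least one of the rows $0$ and $1$ of $A_f(y)$ vanishes identically.

\subsection{The allowed patterns}

Our windows will contain the three sets
\begin{align*}
W&\coloneqq[2K]^2,\\
R&\coloneqq\{s_n+(0,KGb):n\in[N],\ b\in[r]\},\\
B&\coloneqq\{(0,1)+Ky:y\in[3G]^2\}.
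\end{align*}
The block $W$ locates the tracks. The set $R$ reads the array \eqref{eq:read}. The set $B$ checks that each track carries sparse stripes in the correct direction.

\begin{definition}[Allowed patterns]\label{def:P}
Let $D$ be a window containing $W\cup R\cup B$. We let $\cP(D)$ be the set of patterns of the configurations $c_f$ at the points $x\in\Z^2$. Here $f$ ranges over all tuples of sparse sequences, except that when $x=Ky\in K\Z^2$ we only admit those $f$ which pass at $y$.
\end{definition}

By shifting the $f_n$ we may restrict to $x\in[K]^2$ in this definition. Only finitely many values of $f$ are then involved, so $\cP(D)$ can be computed from $\cA,K,G$ and $D$.

\begin{proposition}[Encoding puzzles as sets of patterns]\label{prop:encode}
Let $D$ be a window containing $W\cup R\cup B$. Then $X_{\cP(D)}$ is non-empty if and only if $\cA$ has a solution.
\end{proposition}

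\begin{proof}
Let $F$ be a solution. Put $f_n(Gm)\coloneqq F(n,m)$, and let $f_n$ vanish off $G\Z$. Since $F(n,\cdot)$ has no two consecutive zeros, $f_n$ is sparse. If neither row $0$ nor row $1$ of $A_f(y)$ vanishes, then $G$ divides $L_0y$ and $L_1y$. In that case $y\in G\Z^2$, and $A_f(y)=V_rF(y/G)\in\cA$. So $f$ passes everywhere, and $c_f\in X_{\cP(D)}$.

Conversely, let $c\in X_{\cP(D)}$. We first locate the tracks. For each $x$, the pattern of $c$ at $x$ is the pattern of some $c_f$ at some point $x'$, as in Definition \ref{def:P}. By \eqref{eq:marker}, the horizontally adjacent pairs of ones of $c$ inside $x+W$ are exactly the pairs whose left point is congruent to $x-x'$ modulo $K$. Every square of side $K+1$ inside $x+W$ contains such a pair. Hence the class of $x-x'$ modulo $K$ depends only on $c$ and $x$, and it does not change when $x$ moves by a unit vector. After translating $c$, we may assume that this class is always zero. Shifting the $f_n$, we arrive at the following statement.
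\begin{itemize}
\item[$(*)$] For every $x\in\Z^2$ there is a tuple $f$ of sparse sequences such that $c=c_f$ on $x+D$, and such that $f$ passes at $y$ if $x=Ky$.
\end{itemize}

Next we recover the stripes. Put $g_n(y)\coloneqq c(s_n+Ky)$, and apply $(*)$ at $x=s_n-(0,1)+Ky$. Then $x+B=s_n+K(y+[3G]^2)$. So on each square $y+[3G]^2$ the function $g_n$ agrees with $f_n\circ L_n$ for some sparse $f_n$. As $3G>N$, any two points differing by $(1,-n)$ lie in a common square of this kind. Hence $g_n=h_n\circ L_n$ for some $h_n\colon\Z\to\{0,1\}$. Looking at a single column of each square, we see from Lemma \ref{lem:sparse}(i) that $h_n$ is sparse.

Finally we recover a solution. Choose $y_0\in\Z^2$ such that $h_n$ is supported in $L_ny_0+G\Z$ for $n=0,1$, and define
$$F(n,m)\coloneqq h_n(L_ny_0+Gm)\qquad(n\in[N],\ m\in\Z).$$
Fix $y\in\Z^2$, put $y'\coloneqq y_0+Gy$, and take $f$ as in $(*)$ for $x=Ky'$. Since $R\subset D$, equation \eqref{eq:read} gives
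$$A_f(y')=\bigl(h_n(L_ny'+Gb)\bigr)_{n\in[N],\,b\in[r]}=V_rF(y).$$
Rows $0$ and $1$ of this array do not vanish, because $r\geq2$ and $h_0,h_1$ are sparse. As $f$ passes at $y'$, we conclude that $V_rF(y)\in\cA$. Thus $F$ is a solution.
\end{proof}

\section{Counting patterns}\label{sec:count}

By Berger's theorem and Propositions \ref{prop:binary} and \ref{prop:encode}, it remains to compute, from a binary puzzle, parameters $K,G$ and a window $D\supset W\cup R\cup B$ for which $\cP(D)$ is small.

We bound $|\cP(D)|$ by summing over $x\in[K]^2$ the number of restrictions of the configurations $c_f$ to $x+D$. For fixed $x$, only the points of $x+D$ that lie on the tracks matter. Two estimates will be used repeatedly.
\begin{itemize}
\item[(E1)] A translate of $W$ contains four points of each track. So the $c_f$ have at most $2^{4N}$ restrictions to it.
\item[(E2)] The $c_f$ have at most $2^{3N}G$ restrictions to a set of the form $s_n+K(y+[3G]^2)$. Indeed, $L_n$ maps $y+[3G]^2$ into an interval of at most $3NG$ integers, so Lemma \ref{lem:sparse}(ii) applies.
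\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}

Put $C\coloneqq N2^{7N}$, and choose
$$K\coloneqq N+1,\qquad G\coloneqq\max\bigl(C,\,K^22^{Nr}\bigr),\qquad D\coloneqq W\cup R\cup B.$$
The set $x+B$ lies in the single coset $x+(0,1)+K\Z^2$. We distinguish two cases.

Suppose first that this coset is the $n$-th track, so that $x\equiv(n+1,n)\pmod K$. This happens for $N$ values of $x\in[K]^2$. The two coordinates of a point of $x+R$ then differ by $1$ modulo $K$, whereas the two coordinates of a point on a track are congruent. So $x+R$ misses all the tracks. By (E1) and (E2), there are at most $2^{7N}G$ restrictions to $x+D$.

For the remaining $x$, the set $x+B$ misses all the tracks. Since $|R|=Nr$, there are at most $2^{4N+Nr}$ restrictions to $x+D$. Altogether,
$$|\cP(D)|\leq N2^{7N}G+K^22^{4N+Nr}\leq(N+1)2^{7N}G\leq3CG.$$
On the other hand, $\sqrt{|D|}\geq\sqrt{|B|}=3G\geq C$. Hence $|\cP(D)|\leq C\sqrt{|D|}\leq|D|$, as required.\qed

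\subsection{Proof of Theorem \ref{thm:poly}}

We may assume that $\varepsilon$ is rational. We enlarge the window to a comb. Define its \emph{blocks}, \emph{teeth} and \emph{spine} by
\begin{align*}
W_b&\coloneqq(0,KGb)+W\qquad(b\in[r]),\\
T&\coloneqq\{(i,1+Kj):i\in[3KG],\ j\in[3G]\},\\
S&\coloneqq\{0\}\times[(r+3)KG],
\end{align*}
and let $D$ be their union. Every row of each of these sets is an interval starting in column $0$, and $S$ meets every row of $D$. So $D$ is a histogram. It contains $W=W_0$, it contains $R$ (inside the blocks), and it contains $B$ (inside the teeth).

Fix $x=(x_1,x_2)\in[K]^2$. We count the restrictions of the $c_f$ to each part of $x+D$.
\begin{itemize}
\item By (E1), there are at most $2^{4Nr}$ restrictions to the union of the blocks.
\item The set $x+T$ meets the $n$-th track only if $x_2=n$. The intersection is then a set of the form considered in (E2). So there are at most $2^{3N}G$ restrictions to $x+T$ for $N$ values of $x_2$, and just one for the other values.
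\item The set $x+S$ meets the $n$-th track only if $x_1=n+1$. The intersection then reads $(r+3)G$ consecutive values of $f_n$. By Lemma \ref{lem:sparse}(ii), there are at most $2^{r+3}G$ restrictions to $x+S$ for $N$ values of $x_1$, and just one for the other values.
\end{itemize}
Multiplying these bounds and summing over $x_1$ and $x_2$, we obtain
$$|\cP(D)|\leq2^{4Nr}\bigl(K+N2^{3N}G\bigr)\bigl(K+N2^{r+3}G\bigr).$$
Now take $K=G$. Then $|\cP(D)|\leq M_rG^2$, where
$$M_r\coloneqq2^{4Nr}(1+N2^{3N})(1+N2^{r+3})$$
does not depend on $G$, while $|D|\geq|T|=9G^3$. Choosing $G>N$ with $G^{3\varepsilon}\geq M_r$ gives $|\cP(D)|\leq|D|^{2/3+\varepsilon}$.\qed

\section{Periodicity below the square root threshold}\label{sec:periodic}

In this section we prove Theorem \ref{thm:periodic}. We identify the colors with distinct integers. For a function $g$ on $\Z^2$ and $v\in\Z^2$, write $\Delta_vg(x)\coloneqq g(x+v)-g(x)$. We need the following result from \cite{KS}.

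\begin{theorem}[Kari--Szabados]\label{thm:KS}
Let $c\colon\Z^2\to\Z$ take finitely many values, and suppose that $P_c(D)\leq|D|$ for some window $D$. Then there are non-zero, pairwise linearly independent vectors $v_1,\dots,v_k\in\Z^2$ such that $\Delta_{v_1}\cdots\Delta_{v_k}c=0$.
\end{theorem}

Suppose for contradiction that $P_c(D)<2\sqrt{|D|}$ and that $c$ is not periodic. Since $2\sqrt{|D|}\leq|D|+1$, Theorem \ref{thm:KS} applies. Among all families $v_1,\dots,v_k$ as in its conclusion, choose one with $k$ minimal. As $c$ is not periodic, $k\geq2$.

The next lemma can also be read off from the description of annihilator ideals in \cite{KS}. We give a direct proof.

\begin{lemma}[Supports of linear relations]\label{lem:line}
Let $a\colon\Z^2\to\C$ be finitely supported, and suppose that $\sum_da(d)c(x+d)$ does not depend on $x$. Then no line parallel to $v_1$ or to $v_2$ meets the support of $a$ in exactly one point.
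\end{lemma}

\begin{proof}
By symmetry it suffices to treat $v_1$. Put
$$g\coloneqq\Delta_{v_3}\cdots\Delta_{v_k}c,\qquad e\coloneqq\Delta_{v_2}g,$$
with $g=c$ if $k=2$. Both functions take finitely many values, and $e$ has period $v_1$.

We claim that $e$ is not doubly periodic. Otherwise $\Delta_ue=0$ for some positive multiple $u$ of $v_2$. Since $\Delta_ug$ is a sum of translates of $e$, this gives $\Delta_u\Delta_ug=0$. So $g$ is affine along each progression with step $u$. As $g$ is bounded, $\Delta_ug=0$. The family $u,v_3,\dots,v_k$ then contradicts the minimality of $k$, and the claim follows.

Choose a basis $v,w$ of $\Z^2$ with $v_1=tv$ for an integer $t\geq1$. Fourier expansion in the direction $v$ gives
$$e(sv+mw)=\sum_{\zeta^t=1}\zeta^se_\zeta(m),$$
where each sequence $e_\zeta\colon\Z\to\C$ takes finitely many values. By the claim, some $e_\zeta$ is not periodic. Fix such a $\zeta$.

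Applying $\Delta_{v_2}\cdots\Delta_{v_k}$ to the hypothesis, we find that $\sum_da(d)e(x+d)=0$ for all $x$. The $\zeta$-component of this identity is
$$\sum_m\alpha_m\,e_\zeta(m'+m)=0\quad(m'\in\Z),\qquad\text{where }\alpha_m\coloneqq\sum_sa(sv+mw)\zeta^s.$$
A two-sided sequence with finitely many values which obeys a non-trivial linear recurrence is periodic. Indeed, some long block of terms occurs twice, and a long block determines the sequence in both directions. Hence all the $\alpha_m$ vanish. But $\alpha_m$ would be non-zero if the line $\Z v+mw$ met the support of $a$ in exactly one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Form a bipartite graph whose vertices are the lines parallel to $v_1$ or $v_2$ that meet $D$. Each point of $D$ is an edge, joining the two lines through it. The graph has no multiple edges, since two non-parallel lines meet at most once. A component with $E$ edges therefore has at least $2\sqrt E$ vertices, and a spanning tree of it has at least $2\sqrt E-1$ edges. For $E,E'\geq1$ we have
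$$\sqrt E+\sqrt{E'}-\sqrt{E+E'}\geq2-\sqrt2>\tfrac12,$$
so that $(2\sqrt E-1)+(2\sqrt{E'}-1)\geq2\sqrt{E+E'}-1$. Summing over the components, we find a forest whose edge set $D'\subset D$ satisfies
$$|D'|\geq2\sqrt{|D|}-1>P_c(D)-1.$$
In particular $P_c(D')\leq P_c(D)\leq|D'|$.

Consider the equations
$$\sum_{d\in D'}a(d)c(x+d)=\kappa\qquad(x\in\Z^2)$$
in the $|D'|+1$ unknowns $a(d)$ and $\kappa$. There are at most $|D'|$ distinct equations, so there is a non-zero solution, and necessarily $a\neq0$. The support of $a$ is a non-empty set of edges of a forest, so it has a leaf. This leaf is a line parallel to $v_1$ or $v_2$ which meets the support of $a$ exactly once, contradicting Lemma \ref{lem:line}. Hence $c$ is periodic.

If $|\cP|<2\sqrt{|D|}$, it follows that every configuration in $X_\cP$ is periodic. So $X_\cP$ is not aperiodic, and the domino problem is decidable on this class.
\end{proof}

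\section{Further remarks and open problems}

\subsection{The constant in the threshold}

Theorem \ref{thm:periodic} gives the exact threshold for all configurations to be periodic. For aperiodicity and undecidability, our results leave a gap between the constants $2$ and $N2^{7N}$. We have not tried to optimize the latter.

\begin{question}
What is the infimum of the constants $C$ for which there is an aperiodic subshift $X_\cP$ with $|\cP|\leq C\sqrt{|D|}$? Is it the same as the infimum of the constants for which Theorem \ref{thm:main} holds?
\end{question}

\subsection{The number of directions}

Each configuration $c_f$ is a sum of $N$ periodic configurations, and each direction contributes its own family of patterns on the set $B$. A good value of $C$ would thus seem to require a puzzle with few directions. At the other extreme, Szabados \cite{Sza} proved Nivat's conjecture for sums of two periodic configurations.

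\begin{question}
What is the least $k$ such that some aperiodic subshift of finite type contains a sum of $k$ periodic configurations?
\end{question}

\subsection{Connected windows}

The exponent $2/3$ in Theorem \ref{thm:poly} comes from the translates of the comb whose spine and teeth lie on different tracks, and so see two families of stripes at once. We do not know whether this loss is necessary. For polyominoes, our results only place the critical exponent between $1/2$ and $2/3$.

\begin{question}
Is there a constant $\delta>0$ such that $P_c(D)\leq\delta|D|^{2/3}$ forces $c$ to be periodic whenever $D$ is a polyomino? Is the low complexity domino problem decidable for polyominoes whose rows and columns are all intervals?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} S. Aanderaa and H. R. Lewis, \emph{Linear sampling and the $\forall\exists\forall$ case of the decision problem}, J. Symbolic Logic \textbf{39} (1974), 519--548.

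\bibitem{Ber} R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{Bha} S. Bhattacharya, \emph{Periodicity and decidability of tilings of $\Z^2$}, Amer. J. Math. \textbf{142} (2020), 255--266.

\bibitem{Cas} J. Cassaigne, \emph{Subword complexity and periodicity in two or more dimensions}, in: Developments in Language Theory (Aachen, 1999), World Scientific, 2000, 14--21.

\bibitem{CK} V. Cyr and B. Kra, \emph{Nonexpansive $\Z^2$-subdynamics and Nivat's conjecture}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6487--6537.

\bibitem{DL} E. D. Demaine and S. Langerman, \emph{Tiling 3D space by (translates of) a single polycube is undecidable}, preprint (2026), arXiv:2610.12392.

\bibitem{GT21} R. Greenfeld and T. Tao, \emph{The structure of translational tilings in $\Z^d$}, Discrete Analysis 2021:16.

\bibitem{GT22} R. Greenfeld and T. Tao, \emph{A counterexample to the periodic tiling conjecture}, Ann. of Math. \textbf{200} (2024), 301--363.

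\bibitem{GT23} R. Greenfeld and T. Tao, \emph{Undecidability of translational monotilings}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1673. Numbering follows arXiv:2309.09504.

\bibitem{Kar} J. Kari, \emph{Low-complexity tilings of the plane}, in: Descriptional Complexity of Formal Systems (DCFS 2019), Lecture Notes in Comput. Sci. \textbf{11612}, Springer, 2019, 35--45.

\bibitem{KM} J. Kari and E. Moutot, \emph{Decidability and periodicity of low complexity tilings}, Theory Comput. Syst. \textbf{67} (2023), 125--148.

\bibitem{KS} J. Kari and M. Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481.

\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{Niv} M. Nivat, invited lecture, ICALP, Bologna, 1997.

\bibitem{OAI} OpenAI, \emph{A translational tile with no fully periodic tiling in dimension three}, preprint (2026), github.com/openai/math.

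\bibitem{Rob} R. M. Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. \textbf{12} (1971), 177--209.

\bibitem{ST} J. W. Sander and R. Tijdeman, \emph{The complexity of functions on lattices}, Theoret. Comput. Sci. \textbf{246} (2000), 195--225.

\bibitem{Sza} M. Szabados, \emph{Nivat's conjecture holds for sums of two periodic configurations}, in: SOFSEM 2018, Lecture Notes in Comput. Sci. \textbf{10706}, Springer, 2018, 539--551.

\bibitem{Wan} H. Wang, \emph{Proving theorems by pattern recognition II}, Bell System Tech. J. \textbf{40} (1961), 1--41.

\end{thebibliography}

\end{document}
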